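# Sharp sampling thresholds for dynamic mode decomposition of analytic interval maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akindji, Slipantschuk, Bandtlow and Just proved that extended dynamic mode decomposition (EDMD) with $N$ monomials and $M\ge N^2R^N$ equidistant nodes recovers the resonances of a sufficiently strongly expanding analytic interval map. We remove the strong expansion hypothesis and determine how many nodes are needed. For every analytic expanding full branch map and every $q\ge2$, the condition $M/N^q\to\infty$ gives spectral convergence outside the disc of radius $\theta^{q/2}$, where $\theta$ is the contraction rate of the inverse branches. This radius is optimal for every $q$. Superpolynomial growth of $M$ is therefore the exact requirement for convergence of the whole spectrum. The convergence theorem also covers random samples and data from a single orbit.

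## 1. Introduction

### 1.1 Setting

Let $I=[-1,1]$, let $-1=a_0<\dots<a_d=1$ with $d\ge2$, and put $I_\ell=[a_{\ell-1},a_\ell]$. Let $\varphi_\ell:I\to I_\ell$ be bijections that are analytic near $I$, with $\varphi_\ell'\ne0$ on $I$. Define $T=\varphi_\ell^{-1}$ on the interior of $I_\ell$. The values $T(a_\ell)\in I$ are arbitrary.

For a word $\omega$ in $1,\dots,d$, let $\varphi_\omega$ be the corresponding composition and let $I_\omega=\varphi_\omega(I)$. We assume only that some iterate of $T$ is expanding:
$$\theta:=\lim_{n\to\infty}\Big(\max_{|\omega|=n}\|\varphi_\omega'\|_\infty\Big)^{1/n}<1. \tag{1}$$

The *resonances* of $T$ are the nonzero eigenvalues of the transfer operator
$$\mathcal Lf=\sum_\ell|\varphi_\ell'|\,f\circ\varphi_\ell$$
on functions analytic near $I$. They have finite algebraic multiplicity and accumulate only at $0$. Let $\nu(\lambda)$ be the size of the largest Jordan block of a resonance $\lambda$.

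Given nodes $x_1,\dots,x_M\in I$, the *EDMD eigenvalues* are the eigenvalues of $\hat H^{-1}\hat G$, where
$$\hat H_{jk}=\frac1M\sum_m x_m^jx_m^k,\qquad \hat G_{jk}=\frac1M\sum_mT(x_m)^jx_m^k,\qquad 0\le j,k<N. \tag{2}$$

We say that EDMD *converges* as $N\to\infty$ if the following holds for every $\rho>0$ that is not the modulus of a resonance: the EDMD eigenvalues in $|z|>\rho$ tend, with multiplicities, to the resonances there. It converges *exponentially* if the errors are $O(e^{-cN})$ for some $c=c(\rho)>0$.

Fix a probability measure $d\mu=\frac12h\,dx$, with $h$ positive and analytic on $I$. The *discrepancy* of the nodes is
$$\Delta=\sup_{\text{intervals }J\subset I}\Big|\frac1M\#\{m:x_m\in J\}-\mu(J)\Big|.$$
For *equidistant* nodes $x_m=-1+\delta+2(m-1)/M$, with $0\le\delta\le2/M$, we take $h=1$. Then $\Delta=1/M$.

### 1.2 Previous results

The best result I know for this problem is due to Akindji, Slipantschuk, Bandtlow and Just [1], quoted here from the arXiv version. Suppose the $\varphi_\ell$ map the disc $D_R$ holomorphically into $D_r$, where $1<r<R$ and
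$$r/R<(1+\sqrt2)^{-2}. \tag{3}$$
Then EDMD with $M\ge N^2R^N$ equidistant nodes converges exponentially. Their numerical experiments suggested that the true condition might be of the type $M>cN^2$.

The Schwarz–Pick lemma gives $\theta\le r/R$, so (3) forces $\theta<0.172$. Our assumption $\varphi'_\ell\neq0$ on $I$ is also used in [1, Proposition 2.7].

Related work falls into three groups.

- For analytic circle maps and trigonometric observables, convergence is known for equidistant nodes [3], and for analytic sampling densities in the infinite-data limit [12].
- Polynomial discretisations on an interval that involve no sampling error are analysed in [11], [4] and [7]. These assume that $\arccos\circ\, T\circ\cos$ is expanding, or a one-step condition on Bernstein ellipses. Condition (1) does not give such one-step expansion.
- Finite-data least-squares bounds and sampling pseudospectra are developed in [5] and [13].

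### 1.3 New results

**Theorem 1.** Assume (1). There is $b=b(T,h)\in(0,1)$ with the following property. Let $q\ge2$, and let $\rho>\theta^{q/2}$ not be the modulus of a resonance. Then there are $C,N_0,\eta_0>0$ such that, for all $N\ge N_0$ and all nodes with $N^q\Delta\le\eta_0$:

1. $\hat H$ is invertible.
2. The EDMD eigenvalues $\lambda'$ in $|z|>\rho$ are in bijection with the resonances $\lambda$ there, counting algebraic multiplicities, and
$$|\lambda'-\lambda|\le C\big(b^N+N^q\Delta\big)^{1/\nu(\lambda)}.$$

In particular, for equidistant nodes, $M/N^2\to\infty$ suffices for all resonances of modulus greater than $\theta$.

The next theorem shows that the radius $\theta^{q/2}$ cannot be reduced. It also shows that the sampling error in Theorem 1 is attained, up to a factor $N^\varepsilon$.

**Theorem 2.** Let $d\ge3$ be odd, and let $T$ have $d$ increasing affine branches of equal length. Then $\theta=1/d$, and the resonances are the simple eigenvalues $d^{-k}$, $k\ge0$. Use the midpoint nodes $x_m=-1+(2m-1)/M$, where $M\equiv1\pmod d$ and $\log M/\log N\to q\in(2,\infty]$.

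1. If $q<\infty$, every point of the circle $|z|=\theta^{q/2}$ is a limit of EDMD eigenvalues.
2. If $k\ge3$ is odd and $k+1<q<2k$, a fixed neighbourhood of the resonance $d^{-k}$ contains no EDMD eigenvalue for large $N$.
3. If $k\ge3$ is odd and $q>2k$, the distance from $d^{-k}$ to the nearest EDMD eigenvalue is $\asymp N^{2k}/M$.

**Corollary 3.** Let $m(N)\ge1$.

(a) For equidistant nodes, the condition $M\ge m(N)$ guarantees convergence for all maps satisfying (1) if and only if $\log m(N)/\log N\to\infty$.

(b) It guarantees exponential convergence for all these maps if and only if $\liminf N^{-1}\log m(N)>0$.

(c) If $\log M/\log N\to\infty$, EDMD converges almost surely for independent samples from $\mu$. It also converges for the orbit $x_m=T^mx_0$ of Lebesgue-almost every $x_0$.

The necessity statements in (a) and (b) already hold within the class (3).

Thus neither $M>cN^2$ nor any other polynomial condition suffices for the whole spectrum. A quadratic condition does suffice after a change of weights.

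**Theorem 4.** Assume (1). There is $C_1$ such that, for $M\ge C_1N^2$ equidistant nodes, the weights $1/M$ in (2) can be replaced by real weights $w_m$ with $\sum|w_m|\le2$ so that EDMD converges exponentially. The weights depend on $T$ only through $C_1$ and the points $a_\ell$.

The proofs use spaces of finite smoothness, in which sampling errors are amplified only polynomially. The overall scheme is the two-norm method, as in Keller and Liverani [6]. The main new step is Proposition 7, which controls polynomial truncation without one-step expansion. The constants are not explicit.

## 2. Legendre–Sobolev spaces

Write $\langle f,g\rangle=\frac12\int_If\bar g$, with norm $\|\cdot\|$, and $\langle f,g\rangle_\mu=\langle hf,g\rangle$. Put $Lf=h^{-1}\mathcal L(hf)$, so that
$$\langle Lf,g\rangle_\mu=\langle f,g\circ T\rangle_\mu .$$

Let $\mathbb P_N$ be the space of polynomials of degree less than $N$. Let $P_N^0$ and $P_N$ be the orthogonal projections onto it for $\langle\cdot,\cdot\rangle$ and $\langle\cdot,\cdot\rangle_\mu$ respectively. Set $L_N=P_NLP_N$ and $L_\infty=L$.

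Let $p_n$ be the Legendre polynomial with $p_n(1)=1$, and let $\hat p_n=\sqrt{2n+1}\,p_n$. For $s\ge0$, let $X^s$ be the Hilbert space with norm
$$\|f\|_s^2=\sum_{n\ge0}(n+1)^{2s}|\langle f,\hat p_n\rangle|^2 .$$
We also write $\|\cdot\|_s$ for the operator norm. These are weighted $\ell^2$ spaces, so operator bounds interpolate in $s$. On $\mathbb P_N$ we have $\|f\|_s\le N^s\|f\|$.

Fix an integer $k\ge0$ and put $D_kf=(1-x^2)^{k/2}f^{(k)}$. The associated Legendre functions $D_k\hat p_n$, $n\ge k$, form an orthogonal basis of $L^2$, with squared norms $(n+k)!/(n-k)!$. Hence
$$\|f\|_k\asymp\|f\|+\|D_kf\|. \tag{4}$$

Let $e_n=D_k\hat p_n/\|D_k\hat p_n\|$, and let
$$E_N=\operatorname{span}(e_k,\dots,e_{N-1})=(1-x^2)^{k/2}\mathbb P_{N-k}.$$
Let $Q_N^0$ and $Q_N$ be the orthogonal projections onto $E_N$ for the two inner products. Then
$$D_kP_N^0=Q_N^0D_k,\qquad Q_Nu=\Gamma_N^{-1}Q_N^0(hu), \tag{5}$$
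where $\Gamma_Nu=Q_N^0(hu)$ for $u\in E_N$. The operator $\Gamma_N$ is self-adjoint for $\langle\cdot,\cdot\rangle$, with spectrum in $[\min h,\max h]$.

Define
$$\kappa_\omega(y)=|\varphi_\omega'(y)|\sqrt{\frac{1-y^2}{1-\varphi_\omega(y)^2}}.$$
This is the absolute derivative of $\varphi_\omega$ in the coordinate $\arccos y$. It obeys the chain rule and extends continuously to $I$.

**Lemma 5.** Let $t_\omega=\operatorname{dist}(I_\omega,\{\pm1\})$. Uniformly in $\omega$,
$$|\varphi_\omega'|\asymp|I_\omega|,\qquad \kappa_\omega^2\le\frac{C|I_\omega|^2}{t_\omega+|I_\omega|}.$$
In particular, there is $n_0\geq1$ such that $\kappa_\omega<1$ on $I$ whenever $|\omega|=n_0$. For every nonempty word, $\kappa_\omega\ne1$ almost everywhere.

*Proof.* By the chain rule and (1), the derivative of $\log|\varphi_\omega'|$ is bounded uniformly in $\omega$. This gives the first estimate. It follows that
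$$1-|\varphi_\omega(y)|\ge t_\omega+c|I_\omega|(1-|y|),$$
which gives the second.

Finally, $\kappa_\omega$ is analytic on $(-1,1)$. It is not identically $1$, because
$$\int_I\frac{\kappa_\omega(y)\,dy}{\sqrt{1-y^2}}=\int_{I_\omega}\frac{dx}{\sqrt{1-x^2}}<\pi. \qquad\square$$

Define bounded operators on $L^2$ by
$$Wu=h^{-1}\sum_\ell(\operatorname{sgn}\varphi_\ell')^k\,|\varphi_\ell'|\,\kappa_\ell^k\,(hu)\circ\varphi_\ell,\qquad B_N=Q_NWQ_N,\qquad B_\infty=W.$$
For $k=0$ we have $B_N=L_N$.

**Lemma 6.** On each $X^s$, the operators $L$ and $P_N$ are bounded uniformly in $N$. Both $L_N\to L$ and $L_N^\dagger\to L^\dagger$ strongly, where $\dagger$ denotes the adjoint in $X^s$. For integers $k\ge1$, uniformly in $N\le\infty$,
$$\|D_kL_N^nf-B_N^nD_kf\|\le C_n\|f\|_{k-1}. \tag{6}$$

*Proof.* By density it suffices to estimate smooth $f$. Leibniz's rule, the chain rule and the inequality $1-y^2\le C(1-\varphi_\ell(y)^2)$ give, in $L^2$,
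$$D_k(hf)=hD_kf+O(\|f\|_{k-1}),\qquad D_kLf=WD_kf+O(\|f\|_{k-1}).$$
By (4), $L$ is bounded on $X^k$.

The $P_N$ are uniformly bounded on $X^0$. Suppose they are uniformly bounded on $X^{k-1}$, and put $g=P_Nf-f$. Apply $D_k$ to the identity $P_N^0(hg)=0$. By (5), this gives $Q_N^0(hD_kg)=O(\|g\|_{k-1})$, and therefore
$$D_kP_Nf-Q_ND_kf=Q_ND_kg=O(\|f\|_{k-1}).$$
So the $P_N$ are uniformly bounded on $X^k$. Iterating these relations proves (6), and interpolation gives the bounds for real $s$.

Polynomials are dense in $X^s$, so $P_N\to1$ strongly. The functionals $\langle\cdot,g\rangle_\mu$, $g\in L^2$, are dense in the dual of $X^s$. Moreover $\langle P_N\cdot,g\rangle_\mu=\langle\cdot,P_Ng\rangle_\mu$ converges to $\langle\cdot,g\rangle_\mu$ in the dual norm. Hence $P_N^\dagger\to1$ strongly as well. $\square$

## 3. Powers of the truncated operator

Put
$$\rho(s)=\theta^{\min\{s,(s+1)/2\}}.$$

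**Proposition 7.** For each integer $k\ge0$ and each $\rho>\rho(k)$, there is $C$ such that, for all $n\ge1$,
$$\|W^n\|\le C\rho^n,\qquad \limsup_{N\to\infty}\|B_N^n\|\le C\rho^n .$$

We first find a weighted norm in which $W$ has norm at most $\rho$. The projection $Q_N$ need not be a contraction in that norm. For a polynomial weight, however, the defect involves only the last few modes $e_{N-1},e_{N-2},\dots$. We show that these modes are asymptotically absent after $n_0$ steps.

*Proof.* **Step 1: a polynomial weight.** On $C(I)$ define
$$\mathcal Mv=\sum_\ell|\varphi_\ell'|\kappa_\ell^{2k}\,v\circ\varphi_\ell .$$
Then $\mathcal M^n1=\sum_{|\omega|=n}|\varphi_\omega'|\kappa_\omega^{2k}$. For $k=0$ this is uniformly bounded by Lemma 5. For $k\ge1$, the same lemma gives
$$\mathcal M^n1\le C\max_{|\omega|=n}|I_\omega|^{k+1}\sum_{|\omega|=n}\frac{|I_\omega|}{t_\omega+|I_\omega|}.$$
Let $c_0=\min_{\ell,y}|\varphi_\ell'(y)|>0$. The last sum is at most
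$$\int_I\frac{dx}{\max(1-|x|,c_0^n)}=O(n+1).$$
In both cases, $\limsup\|\mathcal M^n1\|_\infty^{1/n}\le\rho(k)^2$.

Choose $\rho_1\in(\rho(k),\rho)$ and put $v=\sum_{n\ge0}\rho_1^{-2n}\mathcal M^n1$. This function is continuous and positive, and $\mathcal Mv\le\rho_1^2v$. By Cauchy–Schwarz,
$$|hWu|^2\le(\mathcal Mv)\,\mathcal L\big(|hu|^2/v\big).$$
Dividing by $v$ and integrating shows that $W$ has norm at most $\rho_1$ on $L^2((h/v)\,d\mu)$. Approximating $h/v$ uniformly, we obtain a polynomial $w$, positive on $I$, such that
$$\|Wu\|_w\le\rho\|u\|_w,\qquad\text{where }\|u\|_w^2=\int|u|^2w\,d\mu. \tag{7}$$
This proves the first assertion.

**Step 2: truncating oscillatory functions.** Let $\phi$ be real and smooth on an open subset of $(-1,1)$ of full measure. Put $\xi=\sqrt{1-x^2}\,|\phi'|$, and assume $\xi\ne1$ almost everywhere. We claim that, for each $a\in L^2$,
$$\big\|Q_N(ae^{iN\phi})-\mathbf 1_{\{\xi<1\}}ae^{iN\phi}\big\|\to0. \tag{8}$$

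By linearity and density, we may assume that $a$ is smooth with compact support in $\{\xi<1\}$ or in $\{\xi>1\}$. The operator
$$\Lambda u=-((1-x^2)u')'+\frac{k^2}{1-x^2}u$$
satisfies $\Lambda e_n=n(n+1)e_n$, and $n(n+1)<N^2$ exactly when $n<N$. For each fixed $j$,
$$(N^{-2}\Lambda)^j(ae^{iN\phi})=\xi^{2j}ae^{iN\phi}+O(1/N).$$

If $\xi<1$ on the support of $a$, use the inequality $\|(1-Q_N^0)u\|\le\|(N^{-2}\Lambda)^ju\|$ for test functions $u$. It gives
$$\limsup_N\operatorname{dist}(ae^{iN\phi},E_N)\le\|\xi^{2j}a\|,$$
and the right side tends to $0$ as $j\to\infty$.

If $\xi>1$ on the support, apply $\|Q_N^0(N^{-2}\Lambda)^ju\|\le\|u\|$ to $u=\xi^{-2j}hae^{iN\phi}$. It gives
$$\limsup_N\|Q_N^0(hae^{iN\phi})\|\le\|\xi^{-2j}ha\|,$$
which again tends to $0$ as $j\to\infty$. By (5), this proves (8).

**Step 3: the last modes disappear.** We claim that, for each fixed $K$,
$$\|(1-Q^0_{N-K})B_N^{n_0}\|\to0. \tag{9}$$

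Darboux's formula [9, Theorem 8.21.8] gives, locally uniformly for $0<\tau<\pi$,
$$e_n(\cos\tau)=\frac{2}{\sqrt{\pi\sin\tau}}\cos\Big((n+\tfrac12)\tau-\tfrac{(2k+1)\pi}4\Big)+o(1).$$
As functions of $x=\cos\tau$, the main terms have uniformly integrable squares, and their norms tend to $1=\|e_n\|$. So the error also tends to $0$ in $L^2$. For fixed $j\ge1$, we therefore have
$$e_{N-j}=a_+e^{iN\arccos x}+a_-e^{-iN\arccos x}+o(1)\quad\text{in }L^2,$$
with $a_\pm\in L^2$ independent of $N$.

Let $*$ denote the adjoint in $L^2(\mu)$. A change of variables gives $W^*u=\beta\cdot(u\circ T)$, where $\beta=(\operatorname{sgn}\varphi_\ell')^k\kappa_\ell^k\circ T$ on $I_\ell$.

Put $\phi_n=\arccos\circ\, T^n$. On $I_\omega$ with $|\omega|=n$, the function $\xi$ belonging to this phase is $\xi_n=1/(\kappa_\omega\circ T^n)$. By Lemma 5, $\xi_n\ne1$ almost everywhere for $n\ge1$, and $\xi_{n_0}>1$. By (8),
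$$Q_NW^*(ae^{\pm iN\phi_{n-1}})=\mathbf 1_{\{\xi_n<1\}}(W^*a)\,e^{\pm iN\phi_n}+o(1).$$
Applying this $n_0$ times yields
$$\|(B_N^*)^{n_0}e_{N-j}\|\to0\qquad\text{for every fixed }j\ge1. \tag{10}$$

Next, multiplication by a polynomial is a band matrix in the basis $(e_n)$. Approximate $1/t$ on $[\min h,\max h]$ by a polynomial, and then approximate $h$ by a polynomial. This shows that, for each $\varepsilon>0$, $\Gamma_N^{-1}$ is within $\varepsilon$ in norm of a band matrix whose bandwidth is independent of $N$.

Hence (10) also holds with $\Gamma_N^{-1}e_{N-j}$ in place of $e_{N-j}$. Uniformly for $\|u\|\le1$, we get
$$\langle B_N^{n_0}u,e_{N-j}\rangle=\langle u,(B_N^*)^{n_0}\Gamma_N^{-1}e_{N-j}\rangle_\mu\to0 .$$
This proves (9).

**Step 4: conclusion.** Let $K=\deg w$. Fix $n>n_0$, and put $u_j=B_N^ju$ with $\|u\|_w\le1$. Since $wE_{N-K}\subset E_N$, (9) gives $Q_N(wu_n)=wu_n+o(1)$, uniformly in $u$. By (7),
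$$\|u_n\|_w^2=\langle Wu_{n-1},Q_N(wu_n)\rangle_\mu\le\rho\|u_{n-1}\|_w\|u_n\|_w+o(1).$$
Thus $\limsup_N\|B_N^n\|_w\le\rho\limsup_N\|B_N^{n-1}\|_w$ for all $n>n_0$. The $B_N$ are uniformly bounded, so the second assertion follows. $\square$

## 4. Spectral stability

Let $s\ge0$ and $\rho>\rho(s)$. Then there are $n,K,N_0$ such that
$$R_N:=L_N^n(1-P_K^0)\quad\text{satisfies}\quad\|R_N\|_s\le\rho^n\qquad(N_0\le N\le\infty). \tag{11}$$

Indeed, for an integer $s=k$, (4) and (6) give $\|R_N\|_k\le C\|B_N^n\|+C_n/K$. Apply Proposition 7 with a slightly smaller $\rho$. Then (11) holds for every sufficiently large $n$, once $K$ and $N_0$ are large. The function $\log\rho(s)$ is affine between consecutive integers, so interpolation gives (11) for real $s$.

**Proposition 8.** Let $s\ge0$.

(a) The spectrum of $L$ on $X^s$ in $|z|>\rho(s)$ consists of the resonances there, with the same multiplicities and Jordan structure. The generalised eigenfunctions are holomorphic on a neighbourhood $U$ of $I$ that depends only on $T$ and $h$.

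(b) Let $Z\subset\{|z|>\rho(s)\}$ be closed in $\mathbb C$ and contain no resonance. Then $\|(z-L_N)^{-1}\|_s$ is bounded uniformly for $z\in Z$ and large $N$.

(c) The Riesz projection of $L_N$ for a small circle around a resonance in $|z|>\rho(s)$ converges in norm to that of $L$.

*Proof.* (a) Choose $\vartheta\in(\theta,1)$ and put
$$g(y)=\sum_{j\ge0}\vartheta^{-j}\max_{|\omega|=j}|\varphi_\omega'(y)|.$$
This function is continuous and positive, and $|\varphi_\ell'|\,g\circ\varphi_\ell\le\vartheta g$. Let $U$ be the union of the open discs with centres $y\in I$ and radii $\varepsilon/g(y)$.

For small $\varepsilon$, Taylor's formula shows that $\varphi_\ell(U)$ is relatively compact in $U$. Also $h^{\pm1}$ and $\varphi_\ell'$ belong to $Y:=H^\infty(U)$. By Montel's theorem, $L$ is compact on $Y$.

By (11), the essential spectral radius of $L$ on $X^s$ is at most $\rho(s)$. The space $Y$ embeds continuously and densely in $X^s$. Around any point of $|z|>\rho(s)$, the Riesz projections on the two spaces therefore have finite rank and agree on $Y$. By density, they have the same range. All functions analytic near $I$ lie in $X^s$, so (a) follows.

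The same argument applies with $Y$ replaced by the Hardy space of [1]. Our resonances are therefore the nonzero Koopman eigenvalues of that paper.

(b) Large $|z|$ are handled by a Neumann series. Since $L_N$ has finite rank, a failure of (b) would give, along a subsequence, points $z_N\to z\in Z$ and unit vectors $f_N\rightharpoonup f$ with $(z_N-L_N)f_N\to0$.

Strong convergence of $L_N^\dagger$ gives $(z-L)f=0$, so $f=0$. Use (11) with $\rho<|z|$. Since $P_K^0f_N\to0$, we obtain
$$|z|^n=\lim\|L_N^nf_N\|_s\le\rho^n,$$
a contradiction.

(c) Choose $\rho$ in (11) so that the closed disc bounded by the circle lies in $|z|>\rho$. We have the identity
$$(z-L_N)^{-1}=\Big(\sum_{j<n}z^{n-1-j}L_N^j\Big)(z^n-R_N)^{-1}+(z-L_N)^{-1}L_N^n\,P_K^0\,(z^n-R_N)^{-1}.$$
The first term is holomorphic in the disc, so it does not contribute to the Riesz projection.

In the second term, $P_K^0$ has finite rank. The factor to its left converges strongly, and the adjoint of the factor to its right converges strongly. So the product converges in norm. Dominated convergence completes the proof. $\square$

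The next step is a standard perturbation argument; compare [8].

**Proposition 9.** There is $b=b(T,h)<1$ with the following property. Let $\rho>\rho(s)$ not be the modulus of a resonance. Let $A$ be a finite-rank operator on $X^s$ with $\|A-L_N\|_s\le\eta$. If $N$ is large and $\eta$ is small, then the eigenvalues $\lambda'$ of $A$ in $|z|>\rho$ correspond to the resonances $\lambda$ there, with multiplicities, and
$$|\lambda'-\lambda|\le C(b^N+\eta)^{1/\nu(\lambda)}.$$

*Proof.* Remove small open discs around the resonances from $\{|z|\ge\rho\}$. By Proposition 8(b) and a Neumann series, the resolvent of $A$ is uniformly bounded on what remains.

Fix one disc, with centre $\lambda$, and let $V$ be the generalised eigenspace of $L$ at $\lambda$. The Riesz projection $\Pi$ of $A$ for this disc is within $O(\eta)$ of that of $L_N$. By Proposition 8(c), it has rank $\dim V$.

Functions in $V$ are holomorphic on $U$, so their Legendre coefficients decay at a geometric rate depending only on $U$. For a suitable $b<1$, this gives
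$$\|(A-L)|_V\|_s\le C\varepsilon,\qquad \varepsilon=b^N+\eta.$$
The resolvent identity then gives, for $f\in V$,
$$\Pi f-f=\frac1{2\pi i}\oint(z-A)^{-1}(A-L)(z-L)^{-1}f\,dz=O(\varepsilon\|f\|_s).$$

Thus $S=\Pi|_V$ is an isomorphism onto the range of $\Pi$, with uniformly bounded inverse. Since $AS-SL=\Pi(A-L)|_V$, we have $S^{-1}AS=L|_V+O(\varepsilon)$. The claim now follows from the bound $\|(z-L|_V)^{-1}\|\le C|z-\lambda|^{-\nu(\lambda)}$ in the disc. $\square$

## 5. The sampling error

**Lemma 10.** Let $1/2<t<1$. For $f,g\in\mathbb P_N$,
$$\operatorname{Var}(f\bar g)+\operatorname{Var}(f\,\overline{g\circ T})\le CN^{2-t}\|f\|_t\|g\|,$$
where $\operatorname{Var}$ is the pointwise total variation on $I$.

*Proof.* Since $\int_I(p_n')^2=n(n+1)$, we have $\|\hat p_n'\|\le C(n+1)^{3/2}$. Cauchy–Schwarz gives
$$\|f'\|\le CN^{2-u}\|f\|_u\qquad(f\in\mathbb P_N,\ 0\le u\le1). \tag{12}$$

Put $\delta_N(x)=\sqrt{1-x^2}+1/N$. From $\|D_1g\|\le N\|g\|$, (12) and $|p_n|\le1$ we get
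$$\|\delta_Ng'\|\le CN\|g\|,\qquad\|g\|_\infty\le N\|g\|.$$

Bernstein's inequality [9, Theorem 7.3.3] gives $\hat p_n(x)^2\le C\min\{n+1,(1-x^2)^{-1/2}\}$. Splitting the following sum at $n=1/\delta_N(x)$, we obtain
$$|f(x)|^2\le\|f\|_t^2\sum_{n<N}(n+1)^{-2t}\hat p_n(x)^2\le C\|f\|_t^2\,\delta_N(x)^{2t-2}.$$

There are three contributions to $\operatorname{Var}(f\,\overline{g\circ T})$.

- The jumps contribute at most $C\|f\|_\infty\|g\|_\infty\le CN^{2-t}\|f\|_t\|g\|$.
- Differentiating $f$ contributes $\int|f'||g\circ T|\le C\|f'\|\|g\|$, which is bounded by (12).
- Differentiating $g\circ T$ contributes $\sum_\ell\int_I|f\circ\varphi_\ell||g'|$.

Since $\delta_N\circ\varphi_\ell\ge c\,\delta_N$, the last contribution is at most
$$C\|f\|_t\,\|\delta_N^{t-2}\|\,\|\delta_Ng'\|\le C\|f\|_t\,N^{1-t}\,N\|g\|.$$
The same argument, with $T$ replaced by the identity, bounds $\operatorname{Var}(f\bar g)$. $\square$

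Define operators $H,G$ on $\mathbb P_N$ by
$$\langle Hf,g\rangle_\mu=\frac1M\sum_mf(x_m)\overline{g(x_m)},\qquad\langle Gf,g\rangle_\mu=\frac1M\sum_mf(x_m)\overline{g(Tx_m)}.$$
When $H$ is invertible, $\hat H^{-1}\hat G$ is the matrix of $A=H^{-1}G$ in the monomial basis.

**Proof of Theorem 1.** Koksma's inequality states that
$$\Big|\frac1M\sum_mF(x_m)-\int F\,d\mu\Big|\le\Delta\operatorname{Var}F.$$
For monotone $F$ this follows by integrating over level sets, and the general case follows by Jordan decomposition. With Lemma 10, it gives, on $\mathbb P_N$ and for $s\ge t$,
$$\|H-1\|_s+\|G-L_N\|_s\le C\Delta N^{s+2-t}. \tag{13}$$

Take $t=1-\varepsilon$ and $s=q-1-\varepsilon$. Then $s\ge t$ and $s+2-t=q$. Since $\rho(q-1)=\theta^{q/2}<\rho$, we can choose $\varepsilon\in(0,1/2)$ with $\rho(s)<\rho$.

If $N^q\Delta$ is small, (13) shows that $H$ is invertible and that $\|AP_N-L_N\|_s\le CN^q\Delta$. Apply Proposition 9 to $AP_N$. $\square$

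**Proof of Theorem 4.** Take $h=1$ and $n=\alpha N$, with the integer $\alpha$ chosen below. We use the classical fact that $O(n^2)$ equidistant nodes support a stable quadrature rule of degree $n$; compare [10].

If $M\ge Cn^2$, Markov's inequality shows that the supremum on $I_\ell$ of a polynomial of degree at most $n$ is at most twice its largest modulus at the nodes interior to $I_\ell$. By Hahn–Banach, $\frac12\int_{I_\ell}$ is represented on these polynomials by real weights at those nodes, with total absolute value at most $|I_\ell|$. Combine these rules, giving weight $0$ to any remaining node. Then $\sum|w_m|\le2$.

For $f,g\in\mathbb P_N$, the functions $f\bar g$ and $f\,\overline{g\circ T}$ extend holomorphically from $I_\ell$ to a fixed ellipse, where they are bounded by $C_0^N\|f\|\|g\|$. By Bernstein's approximation theorem, if $\alpha$ is large, they lie within $Ce^{-N}\|f\|\|g\|$ of polynomials of degree at most $n$, uniformly on $I_\ell$.

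The reweighted operators therefore satisfy $\|H-1\|_s+\|G-L_N\|_s\le CN^se^{-N}$ for every $s$. Since $\rho(s)\to0$ as $s\to\infty$, Proposition 9 completes the proof. $\square$

## 6. Proof of Theorem 2

Here $h=1$ and $Lf=d^{-1}\sum_\ell f\circ\varphi_\ell$. This operator preserves $\mathbb P_N$ and is a contraction on $L^1$. It satisfies $(Lf)^{(i)}=d^{-i}L(f^{(i)})$.

Let $b_k$ be the $k$th Bernoulli polynomial evaluated at $(x+1)/2$. Then $Lb_k=d^{-k}b_k$. The $b_k$ span a dense subspace of every $X^s$, so the resonances are the simple eigenvalues $d^{-k}$. Testing on the $b_j$ shows that, on polynomials, the Riesz projection at $d^{-k}$ is
$$\Pi_kf=c_kb_k\int_If^{(k)},\qquad c_k\ne0. \tag{14}$$

### Step 1: the leading error has rank one

Let $n$ be the even member of $\{N-1,N\}$, and put $K_N=2p_n'\in\mathbb P_N$. Integration by parts gives
$$\langle K_N,g\rangle=\overline{g(1)-g(-1)}\qquad(g\in\mathbb P_N).$$
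Also $\|K_N\|_s\le CN^{s+1}$. Define
$$\beta_\ell=\#\{m:x_m<a_\ell\}-M\ell/d,\qquad\psi(f)=\sum_{\ell=1}^{d-1}\beta_\ell f(a_\ell).$$
The functional $\psi$ is bounded on $X^s$ for $s>1$.

Since $d$ is odd, no node equals any $a_\ell$. Since $M\equiv1\pmod d$, we have $\beta_\ell=-\ell/d$ for $\ell<d/2$ and $\beta_\ell=1-\ell/d$ for $\ell>d/2$. So $\beta_\ell$ is independent of $M$ and has the sign of $a_\ell$. For odd $k$, the polynomial $b_k$ is odd and has no zero in $(0,1)$. Hence
$$\psi(b_k)\ne0\qquad(k\text{ odd}). \tag{15}$$

Let $F$ be piecewise smooth with breaks at the $a_\ell$. Subtract a step function to remove its jumps, and apply the midpoint estimate on each cell. This gives
$$\frac1M\sum_mF(x_m)-\frac12\int_IF=\frac1M\sum_\ell\beta_\ell\big(F(a_\ell-)-F(a_\ell+)\big)+O(M^{-2}\operatorname{Var}F'),$$
where $F'$ is the piecewise derivative.

Take $F=f\bar g$ or $F=f\,\overline{g\circ T}$. Apply Lemma 10 to the pairs $(f',g)$ and $(f,g')$, using (12) and $\|f'\|_t\le N^t\|f'\|$. We get $\operatorname{Var}F'\le CN^{4-t}\|f\|_t\|g\|$. Therefore
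$$\|(H-1)f\|+\|Gf-Lf-M^{-1}\psi(f)K_N\|\le CM^{-2}N^{4-t}\|f\|_t.$$

Since $N^2/M\to0$, (13) shows that $\|A\|_t$ is bounded. Using $A-G=(1-H)A$, we conclude that, on $\mathbb P_N$ and for $s\ge t$,
$$Af=Lf+M^{-1}\psi(f)K_N+\mathcal Ef,\qquad\|\mathcal E\|_s\le CM^{-2}N^{s+4-t}. \tag{16}$$

### Step 2: a normal family

Put $J=\lfloor2\log_dN\rfloor$, so that $d^J\asymp N^2$, and define
$$\Phi_N(z)=z^J\psi\big((z-L)^{-1}K_N\big).$$

*Claim.* On $0<|z|<1/d$, the $\Phi_N$ are locally uniformly bounded away from the resonances, and have at most simple poles at the resonances. For odd $k\ge3$, the residue at $d^{-k}$ is bounded away from zero for large $N$.

The standard estimate for Jacobi polynomials [9, Theorem 7.32.2] gives
$$|p_n^{(j)}(\cos\tau)|\le C_jn^{2j}(1+n\tau)^{-j-1/2}\qquad(0\le\tau\le\pi/2).$$
Integrating and using parity, we get $\|K_N^{(i)}\|_{L^1}\le C_iN^{2i}$ for $i\ge1$. Thus
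$$\|(L^jK_N)^{(i)}\|_{L^1}\le C_id^{(J-j)i}\qquad(i\ge1).$$

Each $L^jK_N$ has mean zero. It follows that $\|L^jK_N\|_\infty\le Cd^{J-j}$. It also follows that $L^JK_N$ is bounded in every $C^i(I)$, and hence in every $X^s$. Now write
$$\Phi_N(z)=\sum_{j<J}z^{J-1-j}\psi(L^jK_N)+\psi\big((z-L)^{-1}L^JK_N\big).$$
The sum is dominated by a geometric series with ratio $d|z|<1$. The last term is locally bounded away from the resonances, by Proposition 8(a) with $s$ large.

By (14), the residue at $d^{-k}$ is $d^{-kJ}c_k\psi(b_k)\int_IK_N^{(k)}$. For odd $k$,
$$\int_IK_N^{(k)}=4p_n^{(k)}(1)=\frac{4(n+k)!}{2^kk!\,(n-k)!}\asymp N^{2k}.$$
Together with (15), this proves the claim.

It suffices to prove each assertion of the theorem along a further subsequence of an arbitrary subsequence. By Montel's theorem, we may therefore assume that $\Phi_N\to\Phi$ locally uniformly away from the resonances. The limit is meromorphic on $0<|z|<1/d$ and has a simple pole at each $d^{-k}$ with $k\ge3$ odd. In particular, its zeros are isolated.

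### Step 3: the eigenvalue equation

Fix $z_0$ with $|z_0|=d^{-\sigma}$, where $1<\sigma<q-1$. Choose $\varepsilon\in(0,1/2)$ with $2\sigma+2+5\varepsilon<2q$. Put $s=2\sigma-1+\varepsilon$ and $t=1-\varepsilon$. Then $\rho(s)=d^{-\sigma-\varepsilon/2}$. For large $N$, (16) gives
$$\|\mathcal E\|_s\le CM^{-2}N^{2\sigma+2+2\varepsilon}\le N^{-2\varepsilon}. \tag{17}$$

Take a small closed disc $\Omega$ centred at $z_0$ on which
$$d^{-\sigma-\varepsilon/4}<|z|<\min\{d^{-\sigma+\varepsilon/4},1/d\},$$
and which contains no resonance other than possibly $z_0$.

- If $z_0$ is not a resonance, $L+\mathcal E$ has no eigenvalue in $\Omega$ for large $N$. Put $\chi_N=\chi=1$.
- If $z_0$ is a resonance, $L+\mathcal E$ has exactly one eigenvalue $\zeta_N$ in $\Omega$. It is simple, and $|\zeta_N-z_0|\le C\|\mathcal E\|_s$. Put $\chi_N(z)=z-\zeta_N$ and $\chi(z)=z-z_0$.

In both cases the function
$$\Psi_N(z)=\chi_N(z)\,z^J\,\psi\big((z-L-\mathcal E)^{-1}K_N\big)$$
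is holomorphic on $\Omega$. By the determinant formula for a rank-one perturbation, the EDMD eigenvalues in $\Omega$ are exactly the solutions of
$$Mz^J\chi_N(z)=\Psi_N(z). \tag{18}$$

On $\partial\Omega$, the resolvent identity gives
$$|\Psi_N-\chi_N\Phi_N|\le C|z|^J\|\mathcal E\|_s\|K_N\|_s\le CN^{-2\sigma+\varepsilon/2}N^{-2\varepsilon}N^{2\sigma+\varepsilon}\to0.$$
By the maximum principle, $\Psi_N\to\Psi:=\chi\Phi$ uniformly on $\Omega$.

### Step 4: the three assertions

*Assertion 1.* The set of limits of EDMD eigenvalues is closed. So it suffices to treat a point $z_0$ of the circle that is neither a resonance nor a zero of $\Phi$. Step 3 applies with $\sigma=q/2$, because $q>2$.

Since $M^{-1/J}\to d^{-q/2}$ and $J\to\infty$, there are solutions $y_N$ of $My_N^J=\Phi(z_0)$ with $y_N\to z_0$. Substitute $z=y_Ne^{u/J}$. Uniformly for $|u|\le1$,
$$Mz^J-\Psi_N(z)\to\Phi(z_0)(e^u-1).$$
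By Hurwitz's theorem, (18) has solutions tending to $z_0$.

*Assertion 2.* Take $z_0=d^{-k}$. Step 3 applies because $k<q-1$, and $\Psi(z_0)\ne0$. Since $q<2k$, the left side of (18) tends to zero uniformly near $z_0$. So (18) has no solution in a fixed neighbourhood of $z_0$ for large $N$.

*Assertion 3.* Again take $z_0=d^{-k}$. Apply Theorem 1 with an exponent strictly between $2k$ and $q$. It gives a unique nearby EDMD eigenvalue $z_N=z_0+O(N^{-c})$, for some $c>0$. As $J=O(\log N)$, we have $|z_N|^J\asymp N^{-2k}$. Since $\Psi(z_0)\ne0$, (18) gives
$$|z_N-\zeta_N|\asymp N^{2k}/M.$$
By (17), $|\zeta_N-z_0|\le CM^{-2}N^{2k+2+2\varepsilon}=o(N^{2k}/M)$. Hence $|z_N-z_0|\asymp N^{2k}/M$. $\square$

## 7. Proof of Corollary 3

Sufficiency in (a) and (b) follows from Theorem 1, because $\Delta=1/M$ and $q$ is arbitrary.

For necessity, use the map of Theorem 2 with $d=7$. Its inverse branches send $D_R$ into $D_{(R+6)/7}$, so it satisfies (3) for large $R$.

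(a) Suppose $\liminf\log m(N)/\log N<\infty$. Choose an odd $k\ge3$ and a number $q\in(k+1,2k)$ larger than this lower limit. Take $M=N^q+O(1)$ with $M\equiv1\pmod7$. Then $M\ge m(N)$ for infinitely many $N$. By assertion 2 of Theorem 2, the resonance $7^{-k}$ is missed along these $N$.

(b) Suppose $\liminf N^{-1}\log m(N)=0$. Take the least $M\equiv1\pmod7$ with $M\ge\max\{m(N),N^{\log N}\}$. By assertion 3 of Theorem 2, the error at $7^{-3}$ is $\asymp N^6/M$. This is not exponentially small.

(c) By Theorem 1, it suffices to show that $\Delta=O(M^{-1/7})$ almost surely.

For orbits, let $\mu$ be the absolutely continuous invariant probability measure, and draw $x_0$ from $\mu$. It is classical that the density of $\mu$ is positive and analytic, and that correlations of functions of bounded variation decay exponentially [2]. In particular,
$$|\mu(J\cap T^{-n}J)-\mu(J)^2|\le Ce^{-cn}$$
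uniformly over intervals $J$.

Put $F_M(y)=M^{-1}\#\{m:x_m\le y\}-\mu([-1,y])$. For both kinds of sampling, $\mathbb E\,F_M(y)^2\le C/M$ uniformly in $y$.

The function $F_M$ is a nondecreasing function minus a fixed Lipschitz function, and it vanishes outside $I$. So if $|F_M(y)|=u$ at some point, then $|F_M|\ge u/2$ on an interval of length at least $cu$. Consequently
$$\mathbb E\,\Delta^3\le C\,\mathbb E\int_IF_M^2\le C/M.$$

The probability that $\Delta>M^{-1/7}$ is therefore $O(M^{-4/7})$, which is summable along the squares. Between consecutive squares, $\Delta$ changes by $O(M^{-1/2})$. The Borel–Cantelli lemma completes the proof. $\square$
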